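\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{vojta}{Vojta's inequality}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\<}{\left\langle}
\renewcommand{\>}{\right\rangle}
\renewcommand{\d}{{\mathrm{d}}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cL}{{\mathcal L}}

\begin{document}
\title{Lattice points in annuli of polynomially small width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the limiting distributions of the number of lattice
points in an annulus of radius about $T$ and width at least
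$T^{-\delta}$ agree with the Gaussian in about $1/\delta$ moments.
We also show that Hardy's conjectured bound in the circle problem
fails only on a set of radii of measure $O(T^{1/2})$. Both results
come from an optimal count of near relations among square roots,
which we deduce from Vojta's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Write $N(t)=\sum_{n\le t^2}r(n)$ for the number of points of $\Z^2$
at distance at most $t$ from the origin. Hardy conjectured that
$N(t)-\pi t^2\ll t^{1/2+\eta}$ for every $\eta>0$. Heath-Brown
\cite{HB} showed that $(N(t)-\pi t^2)/\sqrt t$ has a limiting
distribution, which is not Gaussian. For an annulus of width $\rho$,
put
\[
S(t,\rho):=\frac{N(t+\rho)-N(t)-\pi(2t\rho+\rho^2)}{\sqrt t},
\qquad \sigma^2:=16\rho\log\frac1\rho ,
\]
and choose $t$ at random in $[T,2T]$. Bleher and Lebowitz \cite{BL1}
conjectured that $S(t,\rho)/\sigma$ tends to a standard Gaussian when
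$\rho\to0$ and $\rho T\to\infty$. The known results depend on how
fast the annulus shrinks:
\begin{itemize}
\item If $\rho\gg T^{-\delta}$ for every $\delta>0$, the conjecture
is a theorem of Hughes and Rudnick \cite{HR}. There are analogues
for ellipses \cite{Wi} and for the divisor function \cite{LY}.

\item If $\rho=T^{-\delta}$ with $\delta$ fixed, the variance is
known \cite{BL2} but the conjecture is open. The method of \cite{HR}
gives the $m$th moment of a smoothed count for
$\delta<1/(2^{m-1}-1)$, so it reaches about $\log(1/\delta)$ moments.
The exponential comes from Liouville's lower bound for
$\sum\pm\sqrt{n_j}$. For four square roots, Robert and Sargos
\cite{RS} found the true number of small sums; see \cite{IZ} for the
fourth moment in the divisor problem. We know of no such count in
the literature for more than four square roots.
\end{itemize}

In this paper we obtain that count for any number of square roots,
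and so replace $2^{m-1}-1$ by $m-1$ for every even $m$. Our one deep
input is the following case of Vojta's main conjecture
\cite[Conjecture 3.4.3]{Vo}.

\begin{vojta}
Let $W$ be a smooth projective variety over $\Q$, let $D$ be a simple
normal crossings divisor and $A$ a big divisor on $W$, and let
$\epsilon>0$. Then for all $P\in W(\Q)$ outside a proper closed
subset,
\begin{equation}\tag{V}\label{eq:V}
m_\infty(D,P)+h_{K_W}(P)\le\epsilon\,h_A(P)+O(1).
\end{equation}
Here $m_\infty(D,\cdot)$ is a Weil function for $D$ at the real
place, and $h$ denotes logarithmic height.
\end{vojta}

A proof of Vojta's conjecture was announced this month in \cite{OAI};
see \cite{Ra} for a first application. We have not checked that
proof, so we carry \eqref{eq:V} as an explicit hypothesis. It enters
only in Lemma~\ref{lem:tangent}. Granted \cite{OAI}, our theorems are
unconditional.

Let $\mu_m$ be the $m$th moment of the standard Gaussian.

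\begin{thm}\label{thm:main}
Assume \eqref{eq:V}. Fix $0<\delta<1$, and let $\rho=\rho(T)\to0$
with $\rho\ge T^{-\delta}$. Let $\nu$ be any weak limit, along a
sequence $T\to\infty$, of the distributions of $S(t,\rho)/\sigma$ on
$[T,2T]$. If $k\ge1$ and $(2k-1)\delta<1$, then
\[
\int x^m\,\d\nu=\mu_m\quad(m<2k),\qquad \int x^{2k}\,\d\nu\le\mu_{2k}.
\]
In particular, with the supremum taken over intervals,
\[
\limsup_{T\to\infty}\,\sup_{\mathcal A}\left|\frac1T\meas\left\{t\in[T,2T]:
\frac{S(t,\rho)}\sigma\in\mathcal A\right\}
-\frac1{\sqrt{2\pi}}\int_{\mathcal A}e^{-x^2/2}\,\d x\right|\ll\sqrt\delta ,
\]
with an absolute implied constant.
\end{thm}

This falls short of the Bleher--Lebowitz conjecture, which asks for
$\nu$ to be exactly Gaussian. It is, however, all that the diagonal
method can give for even moments; see the Remark in
Section~\ref{sec:smoothing}.

Our second result concerns the disc itself. The moment and large
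value estimates that we know, such as \cite{HB,Iv}, bound the measure
of the exceptions to Hardy's conjecture by $T^{1-c(\eta)}$, where
$c(\eta)\to0$ as $\eta\to0$. We obtain a saving of $T^{1/2}$ for
every $\eta$.

\begin{thm}\label{thm:Hardy}
Assume \eqref{eq:V}. For every $\eta>0$,
\[
\meas\left\{t\in[T,2T]:|N(t)-\pi t^2|>t^{1/2+\eta}\right\}\ll_\eta T^{1/2-3\eta}.
\]
\end{thm}

Both theorems rest on the following count. For fixed signs
$\epsilon_j=\pm1$, write $f(\vec n)=\sum_{j=1}^m\epsilon_j\sqrt{n_j}$.

\begin{thm}\label{thm:count}
Assume \eqref{eq:V}, and fix $m\ge1$ and $\epsilon>0$.
\begin{itemize}
\item[(i)] Uniformly in $\xi\in\R$ and $\Delta\ge0$,
\[
\#\{\vec n\in[X,2X]^m:|f(\vec n)-\xi|\le\Delta\}
\ll X^\epsilon\bigl(X^{m/2}+\Delta X^{m-1/2}\bigr).
\]
\item[(ii)] There is $c>0$ such that
\[
\#\{\vec n\in[X^{1-c},X]^m:0<|f(\vec n)|\le X^{(1-m)/2-\epsilon}\}\ll X^{m/2-c}.
\]
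\end{itemize}
\end{thm}

Part (i) with $m=4$ and $\xi=0$ is the theorem of Robert and Sargos.
Part (ii) says that below the critical precision, near relations are
rarer than the $X^{m/2}$ trivial ones by a power of $X$. This is what
turns upper bounds for moments into asymptotic formulae.

The proof runs as follows. In Section~\ref{sec:smoothing} we replace
$S$ by a finite trigonometric sum. In Section~\ref{sec:roots} we use
\eqref{eq:V} to show that a system of smooth inequalities has hardly
more integer solutions than its linearization at one of them. If
there are too many near relations, the linearization has too many
solutions, and the geometry of numbers supplies dual vectors. We add
these to the unknowns and linearize again. The tangent vectors then
turn out to be almost isotropic for a bilinear form modulo a
squarefree integer, and this bounds their number by a square root.
Moments are computed in Section~\ref{sec:moments}, and the smoothing
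is removed in Section~\ref{sec:unsmoothing}.

Applying a Diophantine conjecture to a high fibre power is the device
of Caporaso, Harris and Mazur \cite{CHM}. Radomskii \cite{Ra} applies
a case of Vojta's conjecture to many nearby points in order to bound
lattice points on short arcs. The reading of such conjectures as
statements about small derivatives is due to Vojta \cite{Vo2}; see
also Pasten \cite{Pa}. Our isotropy argument imitates the vanishing
of second order obstructions in deformation theory. The smoothing and
the evaluation of the diagonal terms are taken from \cite{HR}.

\section{Smoothing}\label{sec:smoothing}

Put $\rho=1/L$ and $e(x)=e^{2\pi ix}$. Fix a smooth function
$\omega\ge0$ of mass one with compact support in $(0,\infty)$, and
write
\[
\<g\>=\frac1T\int g(t)\,\omega\Bigl(\frac tT\Bigr)\d t,
\qquad \|g\|_p=\<|g|^p\>^{1/p}.
\]
Fix also a smooth, even, compactly supported function $\widehat\psi$
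with $\widehat\psi(0)=1$. Hughes and Rudnick count lattice points in
an annulus whose edges are blurred over a distance $M^{-1/2}$. Up to
a negligible error, their normalized remainder is
\[
\Sigma(t):=\frac2\pi\sum_{n\ge1}\frac{r(n)}{n^{3/4}}
\sin\Bigl(\frac{\pi\sqrt n}L\Bigr)\widehat\psi\Bigl(\sqrt{\frac nM}\Bigr)
\sin\Bigl(2\pi\bigl(t+\tfrac1{2L}\bigr)\sqrt n+\tfrac\pi4\Bigr).
\]
We suppose throughout that $L\to\infty$ and $L/\sqrt M\to0$, and we
use two facts from \cite{HR}. First, if $M\le T^{2-\epsilon}$ then
\begin{equation}\label{eq:L2}
\<|S(t,1/L)-\Sigma(t)|^2\>\ll\frac{\log M}{\sqrt M}
\end{equation}
\cite[Lemma 11]{HR}. Second, let $\<g\>_\infty$ denote the mean value
of a trigonometric polynomial $g$ over $\R$. Then
\begin{equation}\label{eq:diag}
\<\Sigma^m\>_\infty=(\mu_m+o(1))\sigma^m
\end{equation}
\cite[Propositions 4 and 5]{HR}. This is the contribution of the
exact relations $f(\vec n)=0$, and it does not involve $T$.

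We will prove:

\begin{thm}\label{thm:moments}
Assume \eqref{eq:V}, and fix $k\ge1$ and $\epsilon>0$. If
$M\le T^{2/(2k-1)-\epsilon}$, then $\<\Sigma^m\>/\sigma^m\to\mu_m$
for every $m\le2k$.
\end{thm}

\begin{remark}
Take $m=2k$, with $k$ signs of each kind. By the Cauchy--Schwarz
inequality there are $\gg M^{2k-1/2}/T$ tuples with $n_j\le M$ and
$|f(\vec n)|\le1/T$, and averaging over $t$ does not damp their
terms. They outnumber the exact relations once
$M>T^{2/(2k-1)+\epsilon}$. Hence the range in
Theorem~\ref{thm:moments} cannot be extended without finding
cancellation among the off-diagonal terms.
\end{remark}

\section{Sums of square roots}\label{sec:roots}

We assume \eqref{eq:V} from now on. We write $\partial_v$ for the
derivative in the direction $v$.

\subsection{Tangent vectors}

\begin{lem}\label{lem:tangent}
Let $V\subset\mathbb A^n$ be a geometrically irreducible variety over
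$\Q$ of dimension $d\ge1$, and let $f_1,\dots,f_d$ be polynomials
over $\Q$. For all $y\in V\cap\Z^n$ outside a proper closed subset of
$V$, and any basis $e_1,\dots,e_d$ of the lattice $\Tan_yV\cap\Z^n$,
\[
\bigl|\det(\partial_{e_j}f_i(y))\bigr|\ll(1+|y|)\,|f_1(y)\cdots f_d(y)|.
\]
\end{lem}

\begin{proof}
We may assume that $\d f_1\wedge\dots\wedge\d f_d\ne0$ on $V$. Let
$\pi:W\to\overline V\subset\mathbb P^n$ be a resolution on which the
zeros and poles of the $f_i$ lie in a simple normal crossings divisor
$D$. Then $\Omega=\bigwedge_i\d f_i/f_i$ is a regular section of
$K_W+D$. We discard the points where some $f_i$ vanishes or $\pi$ is
not an isomorphism, and put $P=\pi^{-1}(y)$.

Regard $\Xi=e_1\wedge\dots\wedge e_d$ as an element of the fibre of
$K_W^{-1}$ at $P$. Give $K_W^{-1}$ a metric at each place of $\Q$,
induced by an integral model for almost all primes. Then
\[
h_{K_W}(P)=\log\|\Xi\|_\infty+\sum_p\log\|\Xi\|_p+O(1).
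\]
The coordinate $d$-forms $\d y_I$ are regular on $\pi^{-1}(V)$. Their
$p$-adic norms are therefore at most $c_p$ on the compact set
$\pi^{-1}(V\cap\Z_p^n)$, and spreading out shows that we may take
$c_p=1$ for almost all $p$. The numbers $\d y_I(\Xi)$ are coprime
integers, because $\Tan_yV\cap\Z^n$ is a primitive sublattice. Hence
$\|\Xi\|_p\ge1/c_p$, and so $\log\|\Xi\|_\infty\le h_{K_W}(P)+O(1)$.

At the real place, the regularity of $\Omega$ gives
$\log|\Omega(\Xi)|\le\log\|\Xi\|_\infty+m_\infty(D,P)+O(1)$. Now apply
\eqref{eq:V} with $\epsilon=1$ and $A=\pi^*\mathcal O(1)$. This gives
$|\Omega(\Xi)|\ll1+|y|$, as required.
\end{proof}

The next proposition is the only form in which we use
Lemma~\ref{lem:tangent}.

\begin{prop}\label{prop:linear}
Fix $n,s,A\ge1$, $\eta>0$, and constants $C_\beta$. Let
$\mathcal B\subset[-X^A,X^A]^n$ be a box with sides
$Y_1,\dots,Y_n\ge1$. Let $G_1,\dots,G_s$ be smooth real functions on
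$\mathcal B$ with $|\partial^\beta G_j|\le C_\beta X^AY^{-\beta}$ for
all multi-indices $\beta$. Let $\cS\subset\mathcal B\cap\Z^n$ be a
non-empty set on which every $|G_j|\le1$, and put
\[
\cT(x)=\{v\in\Z^n:\ |v_l|\le Y_l\text{ for all }l,\ \
|\partial_vG_j(x)|\le1\text{ for all }j\}.
\]
If $X$ is large in terms of the fixed data, then
$|\cT(x)|\ge X^{-\eta}|\cS|$ for some $x\in\cS$.
\end{prop}

\begin{proof}
We first prove a weaker claim, for every choice of the fixed data:
\emph{if $|\cS|\ge X^\eta$, then $\cT(x)\ne\{0\}$ for some
$x\in\cS$.} Suppose that this fails along a sequence $X\to\infty$.

Add to the $G_j$ the $n$ functions $(x_l-x_l^0)/Y_l$, where $x^0$ is
a corner of $\mathcal B$, and let $s$ now count all the functions.
Put $\eta'=\eta/2s$. There is a subset $\cS'$ of size $\gg X^{\eta/2}$
on which each $G_j$ varies by at most $X^{-\eta'}$. In particular
$\cS'$ lies in a box with sides $Y_lX^{-\eta'}$. Take Taylor
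expansions about a point of $\cS'$, drop the constant terms, and
round the coefficients. This gives an integer $Q=X^{O(1)}$ and
polynomials $P_j$ of bounded degree, such that $QP_j$ has integer
coefficients of size $X^{O(1)}$ and
\[
P_j\ll X^{-\eta'},\qquad Y_l\,\partial_l(P_j-G_j)\ll X^{-\eta'}
\qquad\text{on }\cS'.
\]
The differentials $\d P_j(x)$ span the dual of $\R^n$. It suffices to
find $x\in\cS'$ and a non-zero $v\in\Z^n$ with $\partial_vP_j(x)=o(1)$
for all $j$. Let $b$ be the vector of coefficients of the $QP_j$, so
that $QP_j(x)$ is a fixed integer polynomial in $(b,x)$.

Fix a non-principal ultrafilter on our sequence; ``almost all $X$''
refers to it. Given a sequence of integer points, the rational
polynomials which vanish on almost all its terms form a prime ideal.
We call the corresponding variety the \emph{locus} of the sequence.
Almost all terms lie on the locus and outside any given proper closed
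subset of it. Thus the locus has dense rational points and is
geometrically irreducible.

Let $r$ be a large constant. Choose $x_1,\dots,x_r\in\cS'$ in turn so
that, if $V_i$ is the locus of $(b,x_1,\dots,x_i)$, then
$w_i:=\dim V_i-\dim V_{i-1}\ge1$. This can be done because some
coordinate takes unboundedly many values on $\cS'$. Indeed, enumerate
the rational polynomials in $b,x_1,\dots,x_{i-1}$ and that coordinate
of $x_i$. Then choose $x_i$ to avoid the roots of a slowly growing
number of them, omitting those which specialize to zero.

For almost all $X$ our points are smooth on the $V_i$, and the
projections $V_i\to V_{i-1}$ are submersions there. Let
$\Lambda_i\subset\Z^n$ be the lattice, of rank $w_i$, of integer
vectors tangent to the fibre of $V_i\to V_{i-1}$. Choose a set $I_i$
of $w_i$ indices which maximizes
\[
\Delta_i=\bigl|\det(\d P_j(x_i))_{j\in I_i}\bigr|>0,
\]
where the determinant is taken on a basis of $\Lambda_i$. Choose also
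$\dim V_0$ coordinates of $b$ whose differentials are independent on
the tangent space of $V_0$. These choices are constant for almost all
$X$.

Apply Lemma~\ref{lem:tangent} to $V_r$, with the chosen coordinates
of $b$ and the polynomials $QP_j(x_i)$ for $j\in I_i$, $1\le i\le r$.
Filter the tangent lattice of $V_r$ by the successive vanishing of
the components along $b,x_1,x_2,\dots$. The determinant becomes block
triangular. The block belonging to $b$ has non-zero integer
determinant. The $i$th graded piece has finite index in $\Lambda_i$,
so its block has determinant at least $Q^{w_i}\Delta_i$ in absolute
value. After cancelling the powers of $Q$ we find that
\[
\prod_{i=1}^r\Delta_i\ll_rX^C\prod_{i=1}^rX^{-\eta'w_i},
\]
where $C$ does not depend on $r$. If $r>C/\eta'$, then
$\Delta_i=o(1)$ for some $i$. Minkowski's theorem gives a non-zero
$v\in\Lambda_i$ with $|\partial_vP_j(x_i)|\le\Delta_i^{1/w_i}$ for
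$j\in I_i$. By Cramer's rule and the maximality of $\Delta_i$, each
other $\d P_j(x_i)$ is, on $\Lambda_i$, a combination of these with
coefficients at most $1$ in absolute value. This proves the claim.

Now suppose that $|\cT(x)|<X^{-\eta}|\cS|$ for all $x\in\cS$. Since
$0\in\cT(x)$, we have $R:=X^{-\eta/2}|\cS|>X^{\eta/2}$. Choose a
random prime $p\in[R,2R]$ and a random linear form $\ell$ with
coefficients in $\{0,\dots,p-1\}$. A non-zero vector $v$ of size
$X^{O(1)}$ has $p\mid\ell(v)$ with probability $O(R^{-1}\log X)$. So
we can fix $p$ and $\ell$ such that, for at least half of the
$x\in\cS$, no non-zero $v\in\cT(x)$ has $p\mid\ell(v)$. At least
$X^{\eta/2}/4$ of these $x$ have the same residue
$\ell(x)\equiv a\pmod p$, where $0\le a<p$.

Give each such $x$ the extra coordinate $z=(\ell(x)-a)/p$, and add
$2(\ell(x)-a-pz)$ to the list of functions. The claim, with a larger
$A$ and a smaller $\eta$, gives a non-zero integer vector $(v,z')$
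with $v\in\cT(x)$ and $\ell(v)=pz'$. Then $v\ne0$, which is a
contradiction.
\end{proof}

\subsection{Coprime radicands}

We need a bound for sets which are almost isotropic modulo a
squarefree integer.

\begin{lem}\label{lem:isotropic}
Fix $\gamma>0$. Let $H\le X^{O(1)}$ be squarefree, and let
$(\beta,H)=1$. Suppose that $E\subset\Z/H\Z$, and that $\beta xy/H$
is within $X^{-\gamma}$ of an integer for all $x,y\in E$. Then
\[
|E|\ll1+(HX^{-\gamma})^{1/2}\log X.
\]
\end{lem}

\begin{proof}
We may assume that $X$ is large and $0\notin E$. Let $\mathcal P$ be
the set of primes $q\le X^\gamma/10$ which do not divide $H$, so that
$|\mathcal P|\gg X^\gamma/\log X$. Let $\lambda(w)$ count the pairs
$(q,y)\in\mathcal P\times E$ with $qy\equiv w\pmod H$. Each number
$e(\beta xqy/H)$ has real part at least $1/2$. Hence, by
Cauchy--Schwarz and Parseval,
\[
\tfrac12|\mathcal P||E|^2\le\Bigl|\sum_{x\in E}\sum_w\lambda(w)e(\beta xw/H)\Bigr|
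\le\Bigl(|E|\,H\sum_w\lambda(w)^2\Bigr)^{1/2}.
\]
Suppose that $qy\equiv q'y'$. Let $a$ and $a'$ be the residues of
$\beta y^2$ and $\beta yy'$ of least absolute value, so that
$|a|,|a'|\le HX^{-\gamma}$. Then $qa\equiv q'a'\pmod H$, and therefore
$qa=q'a'$. Since $H$ is squarefree and $y\ne0$, we have $a\ne0$. So,
given $q$ and $y$, there are $O(\log X)$ choices for $q'$, and each
determines $y'$. Thus $\sum\lambda(w)^2\ll|\mathcal P||E|\log X$, and
the lemma follows.
\end{proof}

\begin{prop}\label{prop:coprime}
Fix $m\ge1$ and $\epsilon>0$. There is $c>0$ with the following
property for all large $X$. Let $1\le U_i\le X$ and
$U=\prod_{i=1}^mU_i\ge X^\epsilon$. Let
\[
F(u)=c_0+\sum_{i=1}^mc_i\sqrt{u_i}
\]
have real coefficients satisfying $Z\le|c_i|\sqrt{U_i}\le X^cZ$ for
$1\le i\le m$, where $Z\ge U^{1/2}X^\epsilon$. Then $|F(u)|\le1$ has
at most $U^{1/2}X^{-c}$ solutions in pairwise coprime squarefree
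integers $u_i\in[U_i,2U_i]$.
\end{prop}

\begin{proof}
We may assume that $\epsilon\le1/2$ and, after scaling $F$ down, that
$Z=U^{1/2}X^\epsilon$. Write $A\lessapprox B$ for $A\le X^{o(1)}B$. If
the proposition is false, there is a sequence $X\to\infty$ along
which $|c_i|\sqrt{U_i}=ZX^{o(1)}$ and there are $\gtrapprox U^{1/2}$
solutions. Put $\phi_i=\partial F/\partial u_i$, so that
$|\phi_i|U_i=ZX^{o(1)}$.

\emph{Step 1: dual vectors.} For a solution $u$, let
\[
K_u=\{v\in\R^m:|v_i|\le U_i,\ |\phi(u)\cdot v|\le1\}.
\]
Apply Proposition~\ref{prop:linear} to the set of solutions for which
$K_u$ has few integer points. It follows that we may keep
$\gtrapprox U^{1/2}$ solutions, all with
$|K_u\cap\Z^m|\gtrapprox U^{1/2}$. But the volume of $K_u$ is
$\ll U/Z=U^{1/2}X^{-\epsilon}$. By Minkowski's second theorem, the
last successive minimum of $K_u$ is $\gtrapprox X^{\epsilon/m}$. (For
the geometry of numbers used here, see \cite[Chapters V and
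VIII]{Ca}.) The norm dual to $K_u$ is
\[
\|a\|=\max_{v\in K_u}a\cdot v
=\min_{\tau\in\R}\Bigl(|\tau|+\sum_iU_i|a_i-\tau\phi_i|\Bigr).
\]
Let $\lambda_1\le\dots\le\lambda_m$ be its successive minima on
$\Z^m$. By Mahler's transference theorem,
$\lambda_1\lessapprox X^{-\epsilon/m}$.

Put $\gamma=\epsilon/(m(2m+4))$. For some $1\le j\le m+1$, the number
$\kappa=X^{-2j\gamma}$ is such that no minimum lies in
$[\kappa X^{-\gamma},\kappa X^\gamma)$. Note that
$\lambda_1<\kappa X^{-\gamma}$. Let $\cL_u$ consist of the integer
points in the real span of $\{a\in\Z^m:\|a\|\le\kappa\}$. Then
\begin{equation}\label{eq:gap}
a\in\Z^m,\quad\|a\|<\kappa X^\gamma\quad\Longrightarrow\quad a\in\cL_u.
\end{equation}
Choose a basis $e_l$ of $\cL_u$ with $\|e_l\|\ll\lambda_l$, and let
\[
B_u=\Bigl\{\sum_lk_le_l:\ k_l\in\Z,\ |k_l|\le\kappa/(m\|e_l\|)\Bigr\}.
\]
This progression has all its sides $\gg X^\gamma$, and its elements
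have norm at most $\kappa$. The number of integer vectors of norm at
most $\kappa X^{o(1)}$ is $\lessapprox|B_u|$. By the pigeonhole
principle we may suppose that $\kappa$ is the same for all our
solutions, and that $B\le|B_u|\le2B$ for some $B$.

For $a\in B_u$ put $\tau=a_1/\phi_1$. Since the numbers
$|\phi_i|U_i$ agree up to factors $X^{o(1)}$, there is
$\kappa_1=\kappa X^{o(1)}$ such that
\begin{equation}\label{eq:dual}
|\tau|\le\kappa_1,\qquad U_i|a_i-\tau\phi_i|\le\kappa_1\quad(1\le i\le m).
\end{equation}
In particular $|a_i|\le X^m$. If one coordinate of $a$ vanishes, then
$|\tau|\lessapprox\kappa/Z$, and \eqref{eq:dual} forces $a=0$. So the
greatest common divisor $D_i$ of the $i$th coordinates of the vectors
in $\cL_u$ is non-zero.

\emph{Step 2: factorization.} Fix an integer $J>2m(m+1)/\gamma$. For
$d\ge1$, the $a\in\cL_u$ with $dD_i\mid a_i$ form a subgroup whose
quotient is cyclic of order $d$. Some $e_l$ has order at least
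$d^{1/m}$ in the quotient, so the subgroup contains a proportion
$O(d^{-1/m}+X^{-\gamma})$ of $B_u$. Sum this over the divisors
$d>X^{1/J}$ of $u_i$. We see that at least half of the $a\in B_u$ are
non-zero and satisfy $(u_i,a_i/D_i)\le X^{1/J}$ for all $i$.

For such a pair $(u,a)$, let $w_i$ be the product of the primes
$p\mid u_i$ for which $p\mid a_i/D_i$, or $p^{J+1}\mid a_i$, or
$p\le2J+1$. Then $w_i\ll X^{(m+1)/J}$. For $0\le j\le J$, let
$g_{ij}$ be the product of the other primes $p\mid u_i$ with
$\ord_pa_i=j$. Thus
\begin{equation}\label{eq:factor}
u_i=w_i\prod_{j=0}^Jg_{ij},\qquad a_i=b_i\prod_{j=0}^Jg_{ij}^{\,j},
\qquad \ord_pD_i=j\ \text{ for }p\mid g_{ij},
\end{equation}
with non-zero integers $b_i$. Fix the $w_i$, the signs of the $b_i$,
and dyadic intervals for the $g_{ij}$ and $|b_i|$, in the most
popular way. We obtain a set $\cS$ of integer points $(g,b)$ in a
box, with
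\[
|\cS|\gtrapprox U^{1/2}B\,X^{-m(m+1)/J}.
\]

\emph{Step 3: the second linearization.} By \eqref{eq:factor}, the
quantities $F$, $\tau/\kappa_1$ and $U_i(a_i-\tau\phi_i)/\kappa_1$ are
functions of $(g,b)$. Each is a sum of boundedly many monomials with
half-integer exponents and coefficients of size $X^{O(1)}$, and each
is at most $1$ in absolute value on $\cS$.
Proposition~\ref{prop:linear} gives a point of $\cS$ at which the set
$\cT$ of tangent vectors has $|\cT|\gtrapprox|\cS|$. We work at this
point from now on. For $(\dot g,\dot b)\in\cT$, a dot denotes the
derivative in that direction.

We have $|\dot g_{ij}|\le g_{ij}$, so $\dot u$ is an integer vector
in a bounded dilate of $K_u$. Since
$\dot\phi_i=-\phi_i\dot u_i/2u_i$, the derivatives of
\eqref{eq:dual} give
\[
|\dot\tau|\le\kappa_1,\qquad
\dot a_i+\frac{a_i\dot u_i}{2u_i}=\dot\tau\phi_i+O\Bigl(\frac{\kappa_1}{U_i}\Bigr).
\]
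Here we used \eqref{eq:dual} once more, to replace $\tau\phi_i$ by
$a_i$. So the rational vector $\alpha$ defined by
\begin{equation}\label{eq:alpha}
\alpha_i:=2\dot a_i+\frac{a_i\dot u_i}{u_i}
=2\frac{a_i}{b_i}\dot b_i+\sum_{j=0}^J(2j+1)\frac{a_i}{g_{ij}}\dot g_{ij}
\end{equation}
satisfies $\|\alpha\|\ll\kappa_1$. Write $h_i=g_{i0}$. All the terms
on the right of \eqref{eq:alpha} are integers, except perhaps
$a_i\dot h_i/h_i$.

We claim that each fibre of the map
$(\dot g,\dot b)\mapsto(\dot h_1,\dots,\dot h_m)$ on $\cT$ has
$\lessapprox B$ elements. Consider the difference of two elements of
a fibre. For this difference $\alpha$ is an integer vector, so it
lies in $\cL_u$ by \eqref{eq:gap}, and $D_i\mid\alpha_i$. Let
$p\mid g_{ij}$ with $j\ge1$. Then $p^j$ divides $\alpha_i$, and it
divides every term of \eqref{eq:alpha} other than the $j$th term of
the sum. As $p>2J+1$ and $\ord_p(a_i/g_{ij})=j-1$, it follows that
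$p\mid\dot g_{ij}$. Hence $g_{ij}\mid\dot g_{ij}$, which leaves $O(1)$
possibilities for $\dot g$ in each fibre. When two elements have the
same $\dot g$, their difference is determined by the integer vector
$\alpha$, which has norm $\ll\kappa_1$. There are $\lessapprox B$ such
vectors, and the claim follows. Consequently $\dot h$ takes
$\gtrapprox U^{1/2}X^{-m(m+1)/J}$ values on $\cT$.

\emph{Step 4: isotropy.} Take a second element of $\cT$, and mark its
derivatives with a prime. As $\dot u'$ lies in a bounded dilate of
$K_u$, we have $\alpha\cdot\dot u'\ll\kappa_1$. Hence
$|\alpha\cdot\dot u'|\le X^{-\gamma}$. On the other hand,
$\dot u_i'\equiv(u_i/h_i)\dot h_i'\pmod{h_i}$, so
\[
\alpha\cdot\dot u'\equiv\sum_i\frac{\beta_i\dot h_i\dot h_i'}{h_i}\pmod1,
\qquad\beta_i=\frac{a_iu_i}{h_i}.
\]
The $h_i$ are squarefree and pairwise coprime, and
$(\beta_i,h_i)=1$. Put $H=\prod h_i\ll U$ and
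$\beta=\sum\beta_iH/h_i$, so that $(\beta,H)=1$. Define
$x\in\Z/H\Z$ by $x\equiv\dot h_i\pmod{h_i}$ for all $i$, and define
$x'$ in the same way. Then the sum above is $\beta xx'/H$ modulo $1$.
The map $\dot h\mapsto x$ has fibres of bounded size, because
$|\dot h_i|\le h_i$. Lemma~\ref{lem:isotropic} now gives
\[
U^{1/2}X^{-m(m+1)/J}\lessapprox1+U^{1/2}X^{-\gamma/2}.
\]
Since $U\ge X^\epsilon\ge X^\gamma$, this contradicts the choice of
$J$.
\end{proof}

\subsection{General radicands}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $n_i=s_iu_i$, where $u_i$ is the product of those primes
dividing $n_i$ which occur exactly once in $n_1\cdots n_m$. The $u_i$
are squarefree and pairwise coprime, and $s_1\cdots s_m$ is
squarefull. Split into dyadic ranges $U_i\le u_i<2U_i$, and put
$U=\prod U_i$. In each range the number of possible tuples $(s_i)$ is
\begin{equation}\label{eq:squarefull}
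\ll X^{o(1)}(X^m/U)^{1/2}.
\end{equation}
Once the $s_i$ are fixed, $(f(\vec n)-\xi)/\Delta$ is a function of
$u$ of the kind treated in Proposition~\ref{prop:coprime}. Its $i$th
term has size about $\sqrt{n_i}/\Delta$.

For (i), first let $\Delta=X^{(1-m)/2-2\epsilon}$. If
$U\ge(2X)^\epsilon$, the proposition (with $2X$ in place of $X$)
leaves at most $U^{1/2}$ choices for $u$. Otherwise there are
trivially $\ll U^{1/2}X^\epsilon$ choices. With \eqref{eq:squarefull}
this gives $\ll X^{m/2+2\epsilon}$ solutions. For general $\Delta$,
cover $[\xi-\Delta,\xi+\Delta]$ by intervals of this length, and then
rename $\epsilon$.

We prove (ii) by induction on $m$. There are no solutions if $m\le1$,
so let $m\ge2$ and $\Delta=X^{(1-m)/2-\epsilon}$. By the case $m-2$,
the solutions in which two terms of $f$ cancel exactly number
$\ll X\cdot X^{(m-2)/2-c}$. We discard them.

Put $\epsilon'=\min(\epsilon/2,1/100m)$. If $c$ is small enough, then
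\eqref{eq:squarefull} and Proposition~\ref{prop:coprime}, applied
with $\epsilon'/2$, show that $\ll X^{m/2-c}$ solutions have
$\prod u_i\ge X^{\epsilon'}$. So suppose that
$\prod u_i<X^{\epsilon'}$. Let $C$ be the cubefull part of
$\prod n_i$, so that $\prod n_i$ is a square times $C\prod u_i$.
Since $\sum_{C\ge C_0}C^{-1/2}\ll C_0^{-1/6}$ when $C$ runs over
cubefull numbers, the tuples with $C\ge X^{6\epsilon'}$ number
$\ll X^{m/2-\epsilon'/2+o(1)}$.

In the remaining tuples, every prime not dividing $C\prod u_i$ which
occurs in $\prod n_i$ occurs exactly twice. Hence
\[
n_i=w_i\,y_i^2\prod_{j\ne i}d_{ij},\qquad d_{ij}=d_{ji},\qquad
\prod_iw_i<X^{7\epsilon'}.
\]
Fix the $w_i$, and dyadic ranges for the $y_i$ and $d_{ij}$. This can
be done in $\ll X^{8\epsilon'}$ ways. The product of the $y_i$ and
the $d_{ij}$ with $i<j$ is at most $X^{m/2}$. Since
$n_1/w_1\ge X^{1/2}$, one of these variables, say $z$, has size
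$\gg X^{1/(2m+2)}$. Fix all the others. We claim that at most one
value of $z$ gives a solution.

If $z=y_i$, then $f$ is linear in $z$ with slope at least $1$ in
absolute value, and the claim is clear. If $z=d_{ij}$, then
$f=A\sqrt z+A'$, where
$A=\epsilon_i\sqrt{n_i/z}+\epsilon_j\sqrt{n_j/z}$ does not depend on
$z$. No two terms cancel, so $A\ne0$. If $z_1<z_2$ both give
solutions, then $|A|\ge\frac12\sqrt{z_2/X}$ and
$\sqrt{z_2}-\sqrt{z_1}\ge1/(2\sqrt{z_2})$. The two values of $f$ then
differ by at least $\frac14X^{-1/2}>2\Delta$, which is impossible.

The remaining solutions therefore number
$\ll X^{m/2-1/(2m+2)+8\epsilon'}$, and $8\epsilon'<1/(2m+2)$.
\end{proof}

\section{The higher moments}\label{sec:moments}

\begin{lem}\label{lem:block}
If $|a_n|\le1$, then for fixed $k\ge1$ and $\epsilon>0$,
\[
\Bigl\|\sum_{Y\le n<2Y}a_ne(t\sqrt n)\Bigr\|_{2k}^{2k}
\ll Y^\epsilon\Bigl(Y^k+\frac{Y^{2k-1/2}}T\Bigr).
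\]
For the average $\<\cdot\>_\infty$ the same holds without the last
term.
\end{lem}

\begin{proof}
Expanding the power bounds the left side by
$\sum_{\vec n}|\widehat\omega(Tf(\vec n))|$, where $f$ has $k$ signs
of each kind. Apply Theorem~\ref{thm:count}(i) with $\Delta=1/T$ and
$\xi=j/T$ for each $j\in\Z$, and use the rapid decay of
$\widehat\omega$. For the last assertion take $\Delta=\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
We can write $\Sigma(t)=2\operatorname{Re}\sum_{n\le C_0M}A_ne(t\sqrt n)$,
where $C_0\ge1$ is fixed and
\[
A_n\ll n^{-3/4+o(1)}\min(1,\sqrt n/L).
\]
The hypothesis on $M$ implies that
\begin{equation}\label{eq:TM}
T\ge M^{(2k-1)/2+\epsilon/4}.
\end{equation}
By Lemma~\ref{lem:block}, the terms with $Y\le n<2Y$ therefore have
$L^{2k}$ norm
\[
\ll Y^{o(1)}L^{-1/2}\min\bigl(\sqrt Y/L,\ L/\sqrt Y\bigr)^{1/2}.
\]

Let $c<1$ be admissible in Theorem~\ref{thm:count}(ii) for all
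$m\le2k$, with $\epsilon/8$ in place of $\epsilon$, and put
$\eta=c/2k$. Let $\Sigma_0$ be the part of $\Sigma$ with
$L^{2-\eta}\le n\le L^{2+\eta}$. Summing over dyadic $Y$ gives
\[
\|\Sigma_0\|_{2k}\ll L^{-1/2+o(1)},\qquad
\|\Sigma-\Sigma_0\|_{2k}\ll L^{-1/2-\eta/5}.
\]
By H\"older's inequality,
$\<\Sigma^m\>=\<\Sigma_0^m\>+o(L^{-m/2})$ for $m\le2k$. The same
argument applies to $\<\cdot\>_\infty$. In view of \eqref{eq:diag},
it remains to show that
$\<\Sigma_0^m\>-\<\Sigma_0^m\>_\infty=o(L^{-m/2})$.

Put $X=\min(L^{2+\eta},C_0M)$. Then $X\ge L^2$, and all the integers
occurring in $\Sigma_0$ lie in $[X^{1-c},X]$. Their coefficients are
$O(L^{-3/2+\eta})$. Hence the difference is
\[
\ll L^{-3m/2+m\eta}\sum_{\epsilon_j=\pm1}\
\sum_{\substack{\vec n\in[X^{1-c},X]^m\\f(\vec n)\ne0}}
|\widehat\omega(Tf(\vec n))|.
\]
If $|f(\vec n)|>X^{(1-m)/2-\epsilon/8}$, then
$T|f(\vec n)|\gg X^{\epsilon/8}$ by \eqref{eq:TM}, and these terms
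contribute less than any power of $1/X$. By
Theorem~\ref{thm:count}(ii) there are $\ll X^{m/2-c}$ other terms.
The difference is therefore
\[
\ll L^{-3m/2+m\eta}\,L^{(2+\eta)m/2}\,L^{-2c}\le L^{-m/2-c/2}.\qedhere
\]
\end{proof}

\section{Unsmoothing}\label{sec:unsmoothing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eta>0$ with $(2+\eta)\delta<2/(2k-1)$, and put
$M=L^{2+\eta}$. Then Theorem~\ref{thm:moments} applies to every
admissible weight $\omega$.

Take smooth functions $0\le\omega_-\le1_{[1,2]}\le\omega_+$, with
compact support in $(0,\infty)$, such that $\omega_+-\omega_-$ has
small mass. Apply Theorem~\ref{thm:moments} to the normalizations of
$\omega_-$ and of $\omega_+-\omega_-$. Using
$|x|^m\le1+x^{2k}$ and letting the mass tend to zero, we obtain
\[
\frac1T\int_T^{2T}\Bigl(\frac{\Sigma(t)}\sigma\Bigr)^m\d t\to\mu_m
\qquad(m\le2k).
\]
By \eqref{eq:L2}, the mean square of $(S-\Sigma)/\sigma$ on $[T,2T]$
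is $O(L^{-\eta/2})$. So $S/\sigma$ and $\Sigma/\sigma$ have the same
weak limits. The statement about the moments of $\nu$ follows from
uniform integrability when $m<2k$, and from Fatou's lemma when
$m=2k$.

By Taylor's theorem, the characteristic function of $\nu$ satisfies
\[
\Bigl|\int e^{i\xi x}\,\d\nu(x)-e^{-\xi^2/2}\Bigr|
\le\frac{2\mu_{2k}\xi^{2k}}{(2k)!}\le2\Bigl(\frac{e\xi^2}{2k}\Bigr)^k.
\]
Apply Esseen's smoothing inequality on $|\xi|\le\sqrt{k/2}$. It shows
that the distribution function of $\nu$ is uniformly within
$O(k^{-1/2})$ of the Gaussian one. We may take $k\gg1/\delta$. The
distributions of $S/\sigma$ are tight and the Gaussian distribution
function is continuous, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hardy}]
For $T\le t\le2T$, the truncated Voronoi formula
\cite[Lemma 10]{HR} gives
\[
\frac{N(t)-\pi t^2}{\sqrt t}=-\frac1\pi\sum_{n\le T}\frac{r(n)}{n^{3/4}}
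\cos\bigl(2\pi t\sqrt n+\tfrac\pi4\bigr)+O(T^{\eta/2}).
\]
Let $R_Y(t)$ be the part of the sum with $Y\le n<2Y$. If $t$ is
exceptional, then $|R_Y(t)|\gg T^\eta/\log T$ for some power of two
$Y\le T$. Since $R_Y\ll Y^{1/4+o(1)}$, we must have $Y\ge T^\eta$.

Choose $k\ge2$ with $Y^{k-1}\le T\le Y^k$. Then $k$ is bounded in
terms of $\eta$, and Lemma~\ref{lem:block} gives
\[
\frac1T\int_T^{2T}|R_Y(t)|^{2k}\,\d t
\ll T^{o(1)}\Bigl(Y^{-k/2}+\frac{Y^{(k-1)/2}}T\Bigr)\ll T^{-1/2+o(1)}.
\]
By Chebyshev's inequality, the radii for which $R_Y$ is large have
measure $\ll T^{1/2-4\eta+o(1)}$. Summing over the $O(\log T)$ values
of $Y$ completes the proof.
\end{proof}

\begin{remark}
This last proof uses only Voronoi's formula and the bound
$r(n)\ll n^\epsilon$. It therefore applies equally to Dirichlet's
divisor problem. In both problems, the error term is
$O(x^{1/4+\eta})$ for all $x\le X$ outside a set of measure
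$O(X^{3/4})$.
\end{remark}

\end{document}
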